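# Excellent fillings of fibred knots, without universal circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the Boyer–Hu theorem on taut foliations and left orders for fillings of cyclic covers of hyperbolic fibred knots. The foliation is written down explicitly from a monotone chain of arcs. The left order is read off from the lifts of one embedded transverse annulus, using Hopf's Umlaufsatz.

## 1. Introduction

A closed oriented 3-manifold is *excellent* if it has a co-oriented taut foliation and a left-orderable fundamental group. Such a manifold is not an L-space [OS, Bo, KR]; see [Cal, CKR] for the regularity issues.

Let $K$ be a fibred knot of genus $g$ in an oriented integer homology sphere. Let $h$ be its monodromy and $c(h)$ the fractional Dehn twist coefficient. Let $X_n(K)$ be the $n$-fold cyclic cover of the exterior $X(K)$, and let $\mu_n,\lambda_n$ be the lifts of $n$ times the meridian and of the longitude. The $n$-fold cyclic branched cover is $\Sigma_n(K)=X_n(K)(\mu_n)$.

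**Theorem A** (Boyer–Hu [BH, Theorem 1.2]). *Suppose that $K$ is hyperbolic and $n\ge1$.*

1. *$\Sigma_n(K)$ is excellent if $n|c(h)|\ge 1$. In particular, this holds if $c(h)\neq0$ and $n\ge 2(2g-1)$.*
2. *More generally, $X_n(K)(\mu_n+q\lambda_n)$ is excellent for every integer $q$ with $|nc(h)-q|\ge1$.*

### Previous proofs

Boyer and Hu take the foliation from Roberts [Ro]. They compute its Euler class through a contact structure, using Honda–Kazez–Matić [HKM2]. The theorems of Plante [Pl] and Candel [Can] make the leaves hyperbolic, and the universal circle of Thurston and Calegari–Dunfield [CD] then gives an action on $S^1$. They prove that this action has the Euler class of the foliation, lift it to $\mathbb R$, and apply [BRW]. Positive first Betti number is a separate case.

To my knowledge, this is still the only proof of the whole statement. Boyer, Gordon and Hu [BGH] use pseudo-Anosov flows to left-order $\pi_1(\Sigma_n(K))$ for all $n\ge2$ when $c(h)\ne0$. Their method produces no taut foliation. It also requires $p|nc(h)-q|\ge2$, where $p$ is the number of boundary prongs, which excludes the case $p=|nc(h)-q|=1$. The left orders of Zung [Zu] and Zhao [Zh] require orientable invariant foliations.

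### What is new

The contribution is the proof, which uses none of the results in the preceding two paragraphs. Both the foliation and the order are constructed from scratch. We need no branched surfaces, contact structures, leafwise hyperbolic metrics or circle actions, and no division into cases by Betti number.

Let $S$ be a compact connected oriented surface of positive genus with connected boundary, and let $T$ be the right-handed boundary twist. Mapping classes fix $\partial S$ pointwise. We deduce Theorem A from the following statement, which has no pseudo-Anosov hypothesis.

**Theorem B.** *Suppose that the mapping class $\psi$ moves some arc to the right (§2.1). Let $Y$ be its mapping torus, and let $M\supset Y$ be the open book with monodromy $T\psi$. Then $M$ has a co-oriented taut foliation. If the tangent bundle along the fibres of $Y$ is trivial, then $\pi_1(M)$ is left-orderable.*

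Our foliations are topological and leafwise smooth: changes of chart are smooth along leaves, with continuous leafwise derivatives. *Taut* means that every leaf meets a closed transversal.

Let $J=[l,r]$, and let $\sigma:J\to J$ be an increasing embedding with $\sigma(u)>u$ for $u<r$. A *sawblade* is an embedded copy of the annulus
$$([0,1]\times J)\big/\big((1,u)\sim(0,\sigma(u))\big)$$
whose vertical segments $\{s\}\times J$ are transversals, and whose horizontal paths are smooth paths in leaves with continuously varying nonzero tangent. It is *full* if every leaf meets it at some height $u<r$.

The proof has two independent halves.

**Proposition 1.** *The manifold $M$ of Theorem B has a co-oriented taut foliation $\mathcal F$ with a full sawblade, such that $T\mathcal F|_Y$ is isomorphic to the tangent bundle along the fibres.*

**Proposition 2.** *If a closed connected oriented 3-manifold has a co-oriented taut foliation with trivial tangent bundle and a full sawblade, then its fundamental group is left-orderable.*

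Building foliations from fibres and arcs is an idea of Hatcher [Ha2] and Roberts [Ro]. The arc surgery in Lemma 3 is of the standard kind; compare [Ha1] and [HKM1, §5]. Sawblades, markers and the extremal transport rule of §4 are adapted from [CD]. The simplifying observation is that the lifts of a *single embedded* sawblade are disjoint, so plane topology already orders them in each leaf. This removes the need for circles at infinity and for the density of markers in them.

### Quoted results

Besides standard surface topology, we use four facts.

**(N)** *Novikov's theorem* ([No]; [So] for topological foliations). Lift a co-oriented taut foliation of a closed oriented 3-manifold to the universal cover. Then the leaves are simply connected, and no transversal meets a leaf twice. Consequently the leaf space is a simply connected oriented 1-manifold, possibly non-Hausdorff.

**(L)** *Simply connected 1-manifolds* [Ba, RSS]. The complement of a point $x$ has two components, whose points we call *above* and *below* $x$. Let $[x,y]$ consist of $x$, $y$ and the points separating them. This set is linearly ordered from $x$ to $y$, and $[x,y]=[x,z]\cup[z,y]$ for $z\in[x,y]$. It is a finite union of disjoint compact intervals, possibly points, and the last point of each is non-separated from the first point of the next.

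**(U)** *The Umlaufsatz* [Ho]. The tangent of a positively oriented, piecewise smooth, simple closed plane curve turns through $2\pi$, exterior angles included.

**(V)** [HKM1, Proposition 3.1]. A pseudo-Anosov class $\psi$ is right-veering if and only if $c(\psi)>0$. Applied to $\psi^{-1}$, this shows that a pseudo-Anosov class with $c(\psi)\ge0$ moves some arc strictly to the right.

## 2. The foliation

### 2.1 A chain of arcs

Give the interior of $S$ a complete hyperbolic metric of finite area. Its universal cover is the upper half-plane, with a cusp at $\infty$ whose stabiliser is generated by $t\mapsto t+1$. An *arc* is a simple geodesic from the cusp to itself.

Let $E\subset\mathbb R$ be the set of feet of vertical lines that project to arcs, and write $\alpha(e)$ for the arc with foot $e$. Each end of an arc contributes one coset of $\mathbb Z$ to $E$. Let $\bar e\in(e,e+1)$ represent the other end of $\alpha(e)$.

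A mapping class has a *preferred lift*, which fixes pointwise the boundary line corresponding to $\infty$. Through this lift it acts on $E$, preserving order. We direct the real axis so that $T(e)=e+1$. We say that $\psi$ *moves some arc to the right* if $\psi(e)>e$ for some $e\in E$.

A pair $e<e'$ in $E$ is a *corner* if $\alpha(e)$ and $\alpha(e')$ are disjoint and no end of either lies in $(e,e')$. There are two kinds:
$$\textit{linked: }\ e<e'<\bar e<\bar e'<e+1,\qquad\quad \textit{nested: }\ e<e'<\bar e'<\bar e<e+1 .$$

**Lemma 3.** *For $e<e'$ in $E$ there is a chain $e=e_0<\dots<e_N=e'$ in which consecutive points form corners, at least one of them linked.*

*Proof.* First ignore the last requirement, and induct on the number of crossings of $\alpha(e)$ and $\alpha(e')$.

If there are none, extend the arcs to an ideal triangulation and list the ends of its edges in $[e,e']$. Consecutive ends belong to different edges, since a self-folded triangle would require a second cusp.

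Otherwise, descend the vertical line over $e'$ until it first meets a lift of $\alpha(e)$, and follow that lift to its left foot $d<e'$. Since $\alpha(e)$ is simple, $d\ge e$. This path projects to an embedded path. After a small push, the projection misses $\alpha(e)$ and crosses $\alpha(e')$ fewer times than $\alpha(e)$ does. Geodesics minimise crossings, so $d\in E$ and $d\neq e$. Induction applies to $(e,d)$ and $(d,e')$.

It remains to find a linked corner inside a given nested corner $(e,e')$, since the rest of the chain can then be filled in as above. View the two arcs in the compact surface $S$ and cut along them. Their ends divide $\partial S$ into
$$I_0=(e,e'),\quad I_1=(e',\bar e'),\quad I_2=(\bar e',\bar e),\quad I_3=(\bar e,e+1).$$
The cut surface has three boundary circles, containing $I_0\cup I_2$, $I_1$ and $I_3$ respectively. Let $Q$ be the component containing $I_0$.

- If $Q$ contains $I_3$, join a point $d\in I_0$ to $I_3$ by an arc in $Q$. Then $(e,d)$ is linked.
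- If $Q$ contains $I_1$, join $d\in I_0$ to $I_1$. Then $(d,e')$ is linked.
- Otherwise $Q$ has one boundary circle. It is not a disc, because the two arcs are not parallel. So it contains two disjoint arcs whose four ends alternate in $I_0$. The first two of these ends form a linked corner.

In each case the linking pattern shows that the arcs involved are essential and pairwise non-parallel. Straightening them therefore preserves disjointness and the order of the ends. ∎

Apply the lemma to $e<\psi(e)$. Remove a small cusp neighbourhood, so that the $\alpha_i=\alpha(e_i)$ become arcs in $S$ with ends $e_i,\bar e_i$ on $\partial S=\mathbb R/\mathbb Z$.

Isotope $\psi$ freely to a diffeomorphism $f$ with $f(\alpha_0)=\alpha_N$, carrying the preferred lift along. On the boundary line this gives a map $\tilde f$ with $\tilde f(e_0)=e_N$. Extend the chain to all $i\in\mathbb Z$ by $\alpha_{i+N}=f(\alpha_i)$ and $e_{i+N}=\tilde f(e_i)$. Call the index $i$ linked or nested according to the type of $(e_i,e_{i+1})$.

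### 2.2 Gluing maps

Put $\delta=1/(2N)$. Choose numbers $l_i$ with $l_{i+N}=l_i+1$ as follows. For nested $i$, let $l_{i+1}-l_i=\delta/N$. Divide the rest of each period equally among the linked indices, so that $l_{i+1}-l_i>\delta$ for linked $i$. Set
$$r_i=l_{i+1}+1+\delta,\qquad J_i=[l_i,r_i],\qquad W_i=J_{i-1}\cap J_i=[l_i,r_{i-1}].$$

If $j<k$ are consecutive linked indices, then $l_k-l_{j+1}<\delta$, that is, $l_k<r_j-1$. For $j<i\le k$, let $D_i$ be the increasing homeomorphism of $\mathbb R$ that equals $u$ for $u\le l_k$, equals $u-1$ for $u\ge r_j$, and is affine in between.

**Lemma 4.** *There are increasing homeomorphisms $\sigma_i:J_i\to[r_{i-1},r_i]$ and $\rho_i:J_i\to[l_i,l_{i+1}]$ with the following properties.*

- *If $i$ is nested, then $D_i=D_{i+1}$, $\ D_i\rho_i=\rho_i$ and $D_i\sigma_i=\sigma_i-1$.*
- *If $i$ is linked, then $\rho_i\sigma_i=\sigma_i\rho_i-1$. Moreover $\rho_i=D_i$ on $W_i$, $\ \sigma_i-1=D_{i+1}$ on $W_{i+1}$, and $\sigma_i(u)>u$ for $u<r_i$.*

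*Proof.* For nested $i$ any choice works. For linked $i$, put $\sigma_i=D_{i+1}+1$ on $W_{i+1}$, and extend it affinely over $[l_i,l_{i+1}]$ with $\sigma_i(l_i)=r_{i-1}$. It is increasing because $l_{i+1}-l_i>\delta$.

Now $\sigma_i$ on $J_i$ and $\sigma_i-1$ on $[l_i,l_{i+1}]$ are self-embeddings that move every point up, except the top endpoint. Their fundamental domains are $W_i$ and $[l_i,l_i+\delta]$, and $D_i$ maps the first onto the second. Let $\rho_i$ be the unique extension of $D_i|_{W_i}$ to a conjugacy between the two embeddings. ∎

We make these choices periodically under $(i,u)\mapsto(i+N,u+1)$.

### 2.3 Proof of Proposition 1

**The foliation of $Y$.** Stack the *layers* $S\times J_i$, gluing the top of each to the bottom of the next. The result is $S\times\mathbb R$. "Height" will mean the coordinate $u\in J_i$ in a given layer. The mapping torus $Y$ is the quotient by the map $(y,u)\mapsto(f(y),u+1)$ from layer $i$ to layer $i+N$.

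Foliate each layer horizontally, and cut layer $i$ along $(\alpha_i\cup\alpha_{i+1})\times J_i$. The *positive side* of $\alpha_i$ is the side adjacent to the boundary interval $(e_i,\bar e_i)$. Reglue negative sides to positive sides by the identity in $S$ and the following maps of heights:

- **(A)** across $\alpha_i$, within layer $i$: $\ u\mapsto\sigma_i(u)$;
- **(B)** across $\alpha_{i+1}$, within layer $i$: $\ \rho_i(u)\mapsto u$;
- **(C)** across $\alpha_i$, from layer $i-1$ to layer $i$: $\ u\mapsto u$ for $u\in W_i$.

Along $\alpha_i$, these rules send the successive pieces $[l_{i-1},l_i]$, $W_i$, $J_i$ of layers $i-1$ and $i$ onto the successive pieces $J_{i-1}$, $W_i$, $[r_{i-1},r_i]$. Together they form an increasing homeomorphism of an interval. It fixes the endpoints, so it does not matter that $\alpha_{i-1}$ and $\alpha_{i+1}$ may cross.

Spreading each homeomorphism over a thin collar of $\alpha_i$ identifies the reglued manifold with the original one. We obtain a co-oriented foliation of $Y$. In $S\times\mathbb R$ its leaves project to $S$ by local homeomorphisms. This makes it leafwise smooth and identifies its tangent bundle with the tangent bundle along the fibres.

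**The boundary.** The universal cover of $\partial Y$ is made of the layers $\mathbb R\times J_i$. Its deck group is generated by
$$\lambda(t,u)=(t+1,u),\qquad \mu(t,u)=(\tilde f(t),u+1),$$
where $\mu$ takes layer $i$ to layer $i+N$. Since $\tilde f$ comes from the preferred lift, $\mu$ is the meridian of the open book with monodromy $\psi$. Replacing $\psi$ by $T\psi$ replaces $\tilde f$ by $\tilde f+1$. So the meridian of $M$ is $\lambda\mu$.

We exhibit a first integral $Z$ of the boundary foliation. In layer $i$, the points $e_{i+1},\bar e_i,\bar e_{i+1}$ divide $[e_i,e_i+1]$ into four intervals. Define $Z(t,u)$ on them by the table, and extend it by $Z\circ\lambda=Z-1$.

| | first | second | third | fourth |
|---|---|---|---|---|
| $i$ linked | $u$ | $\rho_i(u)$ | $\rho_i\sigma_i(u)=\sigma_i\rho_i(u)-1$ | $\sigma_i(u)-1$ |
| $i$ nested | $u$ | $\rho_i(u)$ | $D_i(u)$ | $\sigma_i(u)-1$ |

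We check that $Z$ respects the gluings.

- At $e_i$ and $e_{i+1}$ the negative side is on the left. In layer $i$, the formulas to the left and right of $e_i$ are $\sigma_i(u)$ and $u$, which agrees with (A). At $e_{i+1}$ they are $u$ and $\rho_i(u)$, which agrees with (B). Rule (C) joins two first intervals, where $Z=u$.
- At $\bar e_i$ and $\bar e_{i+1}$ the negative side is on the right. For linked $i$, rules (A) and (B) require exactly the two formulas in the third column. For nested $i$, they require $D_i\sigma_i=\sigma_i-1$ and $D_i\rho_i=\rho_i$.
- In a layer $i$ of either type, Lemma 4 gives $Z=D_i$ on $W_i$ just left of $\bar e_i$, and $Z=D_{i+1}$ on $W_{i+1}$ just right of $\bar e_{i+1}$. This agrees with (C).
- Where layers $i-1$ and $i$ meet, both give $Z=l_i$ on $(e_i,\bar e_i)$ and $Z=l_i+\delta$ on $(\bar e_i,e_i+1)$.

Thus $Z$ is continuous, constant on leaves, and strictly increasing in the vertical direction. Also $Z\circ\mu=Z+1$. Hence $(t,Z)$ are global coordinates in which the leaves are the lines $Z=\text{const}$, and the stabiliser of each is generated by $\lambda\mu$. So $\partial Y$ is fibred by boundary leaves, and these are meridians of $M$.

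Cap them with meridian discs to obtain $\mathcal F$. Every component of $S$ cut along $\alpha_i\cup\alpha_{i+1}$ meets $\partial S$. So every leaf meets $\partial Y$, and therefore meets the binding, which is a closed transversal. Hence $\mathcal F$ is taut.

**The sawblade.** Fix a linked index $i$. Cutting $S$ along $\alpha_i\cup\alpha_{i+1}$ leaves one boundary circle, so the cut surface is connected. Hence there is a smooth simple closed curve $\gamma$ in the interior of $S$ that crosses $\alpha_i$ once and misses $\alpha_{i+1}$.

Cut $\gamma$ at the crossing and take its product with $W_{i+1}=[l_{i+1},r_i]$ in layer $i$. By rule (A) and Lemma 4, this becomes a sawblade with return map $\sigma_i$. It embeds in $Y$ because it avoids $\alpha_{i+1}$ and the bottom of the layer.

Since $W_{i+1}$ has length greater than 1, every boundary leaf passes through the first interval of layer $i$ at a height in the interior of $W_{i+1}$. The cut surface is connected, so the leaf of $\mathcal F$ containing it meets the sawblade at that height. Thus the sawblade is full. ∎

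## 3. Ordering rays in a leaf

This section and the next prove Proposition 2. Let $M$ be the manifold, $G=\pi_1(M)$, and $L$ the leaf space in $\widetilde M$. From now on, leaves are leaves in $\widetilde M$.

A *strip* is a component of the preimage of the sawblade. Strips are closed and pairwise disjoint. Each is a chain of lifts $R_k$, $k\in\mathbb Z$, of the rectangle $[0,1]\times J$. These lifts are distinct. Indeed, if $R_{k+j}=R_k$ with $j>0$, a leaf would meet a vertical segment at the two heights $u$ and $\sigma^j(u)$, contrary to (N).

The forward horizontal path from a point of a strip is a *ray*. It is properly embedded, because the lifted rectangles form a locally finite family. Any two rays of a strip cross a common vertical segment. So the leaves meeting a strip form an interval in $L$. By (N), if two rays of a strip lie in the same leaf, then one contains the other. Every leaf is simply connected and contains a ray, so it is a plane.

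Fix a nowhere zero section $X$ of $T\mathcal F$. An *angle* at a point of $\widetilde M$ is a direction tangent to the leaf, together with a homotopy class of paths of directions from $X$ to it. We can add $\pi$ or $2\pi$ to an angle by turning positively, and $G$ acts on angles. An oriented identification of a leaf with $\mathbb R^2$ identifies its angles continuously with real numbers lifting the Euclidean argument, because $\mathbb R^2$ is simply connected.

A *marker* is a strip with a continuous choice of angle for the direction of its rays. Strips are simply connected, so each carries a family of markers $a+2\pi k$, $k\in\mathbb Z$.

Let $A$ be the set of markers. For $a\in A$, let $U_a\subset L$ be the open interval of leaves meeting its strip at a height $u<r$. Put $A_x=\{a: x\in U_a\}$. Since the sawblade is full, every $A_x$ is nonempty.

**Lemma 5.** *There is a $G$-invariant relation $<$, defined between markers whose intervals meet, with these properties.*

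1. *It is a strict total order on each $A_x$.*
2. *It is invariant under adding $2\pi$, and $a<a+2\pi$. For $a,b\in A_x$ we have $b<a+2\pi k$ for large $k$.*
3. *If $x\neq y$ are non-separated in $L$, there are no $a,a'\in A_x$ and $b,b'\in A_y$ with $a<b<a'<b'<a+2\pi$.*

*Proof.* Order the markers on one strip by their angles. Now let $a,b\in A_x$ lie on different strips. A *bridge* from $a$ to $b$ is a smooth, properly embedded, oriented line in $x$ that comes in backwards along a ray of $a$ and leaves along a ray of $b$. To obtain one, join two such rays by an arc whose interior misses them, discard their initial pieces, and round the corners.

Give the tangent of the bridge the angle $a+\pi$ at the incoming end, and continue this angle along the bridge. At the outgoing end it determines a marker $b^*$ on the strip of $b$. Declare $a<b$ if $b^*\le b$, and $b<a$ otherwise.

*The order in one leaf.* Take finitely many markers in $A_x$ and finitely many bridges between them. In each strip involved, choose a ray so far out that it lies in the corresponding end of each bridge. Identify $x$ with the oriented plane $\mathbb R^2$. Choose a circle $C$ about the origin, transverse to these rays, that surrounds their initial points and the remaining compact parts of the bridges.

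The ray of $a$ points outwards where it first meets $C$. So its angle there can be written uniquely as $\Theta(a)+\epsilon_a$, where $\Theta(a)$ is a polar angle of this exit point and $|\epsilon_a|<\pi/2$. We claim that
$$a<b\iff\Theta(a)<\Theta(b).\tag{$*$}$$

This is clear on a single strip. Otherwise, let $\Delta\in(0,2\pi)$ be congruent to $\Theta(b)-\Theta(a)$ modulo $2\pi$. The part of the bridge between the two exit points is an embedded arc in the disc; let $\tau$ be its turning. Close it up by the anticlockwise arc of $C$ from the exit of $b$ to the exit of $a$. By (U),
$$\tau+(\tfrac\pi2-\epsilon_b)+(2\pi-\Delta)+(\tfrac\pi2+\epsilon_a)=2\pi .$$
The tangent angle starts at $\Theta(a)+\epsilon_a+\pi$, so it ends at $\Theta(a)+\Delta+\epsilon_b$. Hence $\Theta(b^*)=\Theta(a)+\Delta$, which proves $(*)$.

One circle serves any finite family of bridges. So $(*)$ shows that the relation on $A_x$ is independent of the bridges, is a total order, and satisfies (2).

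*Independence of the leaf.* A bridge in $x$ deforms to a bridge in every nearby leaf. To do this, push its compact middle part into that leaf, keeping the end segments in the strips, and extend by rays. Only finitely many rectangles come near the middle part, and embeddings of a compact arc are $C^1$-stable, so the result is embedded.

The tangent angles vary continuously, so $b^*$ does not change. Thus the order of $a$ and $b$ is locally constant on $U_a\cap U_b$, which is connected by (L). The construction is clearly $G$-invariant.

*Proof of (3).* Suppose such markers exist. The inequalities force $a,a'$ onto different strips, and likewise $b,b'$. Take a bridge from $a$ to $a'$ in $x$, and one from $b$ to $b'$ in $y$.

No interval of $L$ contains both $x$ and $y$, so no strip meets both. Thus the middle part of each bridge misses the other middle part and the two closed strips of the other bridge. If we push both bridges into a leaf close to both $x$ and $y$, they remain disjoint. In that leaf, $(*)$ gives two disjoint arcs in a disc whose endpoints alternate on $C$. This is impossible. ∎

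## 4. Passing between leaves

We now prove Proposition 2. The construction of the order uses only (L) and Lemma 5.

**Step 1: the relation $<$ has no cycles.** Suppose $a_1<\dots<a_k<a_1$ is a shortest cycle, so that $k\ge3$. Write $U_j=U_{a_j}$, and choose $x\in U_k\cap U_1$ and $y\in U_1\cap U_2$. The connected set $U_2\cup\dots\cup U_k$ contains $x$ and $y$, so it contains the interval $[x,y]\subset U_1$.

For $2<j<k$ the set $U_j$ misses $U_1$, since otherwise comparing $a_1$ with $a_j$ would shorten the cycle. Hence the open sets $U_k$ and $U_2$ cover $[x,y]$, and some leaf lies in $U_k\cap U_1\cap U_2$. Then $a_k<a_2$, which shortens the cycle.

So $<$ generates a partial order on $A$, which restricts to the given order on each $A_x$.

**Step 2: transporting cuts.** A *cut* at $x$ is a nonempty proper initial segment $P$ of $A_x$. Cuts at $x$ are totally ordered by inclusion. The smallest and largest downward closed subsets of $A$ that meet $A_x$ in $P$ are
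$$P^{\min}=\{b: b\le a\text{ for some }a\in P\},\qquad P^{\max}=\{b: a\le b\text{ for no }a\in A_x\setminus P\}.$$
By Lemma 5(2) and the connectedness of $L$, any two markers satisfy $a-2\pi k<b<a+2\pi k$ for large $k$. So both sets meet every $A_y$ in a cut.

Call a pair of distinct leaves $(x,y)$ a *slide* if $[x,y]$ is an interval, and a *jump* if they are non-separated. In a jump, $x$ and $y$ are limits of the same leaves from the same side. So either each is above the other, or each is below the other.

Across a slide or a jump, transport a cut $P$ at $x$ to
$$P^{\min}\cap A_y\ \text{ if $y$ is above $x$},\qquad\quad P^{\max}\cap A_y\ \text{ if $y$ is below $x$}.$$
Subdividing a slide at $z$ does not change the result. Indeed, $z$ separates $x$ from $y$, so every chain of markers with overlapping intervals from $A_x$ to $A_y$ has a term in $A_z$.

By (L), we can therefore transport any pair $\xi=(x,P)$ along $[x,z]$ to a well-defined cut $\xi_z$ at each leaf $z$.

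The construction has a symmetry: reverse the orientation of $L$ and the order on $A$, and replace cuts by their complements. It lets us consider only jumps in which each leaf is above the other.

**Step 3: comparing two pairs.** The *key* of $\xi=(x,P)$ at $z$ is $(\xi_z,s)$, where $s=-1,0,1$ according as $x$ is below, equal to, or above $z$. Order keys lexicographically.

Let $\xi,\eta$ be distinct pairs based at $x,y$. Their keys differ at every $z\in[x,y]$. Declare $\xi\prec\eta$ if $\xi$ has the smaller key there. We claim that this does not depend on $z\in[x,y]$.

It suffices to consider one slide or jump $(z,z')$ on the way from $x$ to $y$. Put $P=\xi_z$ and $Q=\eta_{z'}$.

For a slide, we may assume that $z'$ is above $z$, after exchanging $\xi$ and $\eta$ if necessary. Then $\xi\prec\eta$ means $P\subseteq Q^{\max}$ at $z$, and $P^{\min}\cap A_{z'}\subseteq Q$ at $z'$. Both say that no element of $A_{z'}\setminus Q$ is $\le$ an element of $P$.

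For a jump, $\xi\prec\eta$ at $z$ means $P\subseteq Q^{\min}$, while $\eta\prec\xi$ at $z'$ means $Q\subseteq P^{\min}$. We must show that exactly one of these inclusions holds. The sets $A_z$ and $A_{z'}$ are disjoint. Their union is totally ordered, because neighbourhoods of $z$ and $z'$ always meet. So at least one inclusion holds.

If both held, there would be an infinite sequence $a_1<b_1<a_2<b_2<\cdots$ with $a_j\in P$ and $b_j\in Q$. It is bounded above by any element of $A_z\setminus P$. So there is a largest $k$ such that $a_1+2\pi k$ is $\le$ some term. For large $j$ we then have
$$a_j<b_j<a_{j+1}<b_{j+1}<a_1+2\pi(k+1)\le a_j+2\pi,$$
contrary to Lemma 5(3). This proves the claim.

**Step 4: transitivity.** We must show that three distinct pairs $\xi,\eta,\zeta$, based at $x,y,w$, never form a cycle. If some leaf lies in all of $[x,y]$, $[y,w]$ and $[x,w]$, we compare the three keys there.

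Otherwise none of $x,y,w$ separates the other two. Define the *leg* of $x$ to be $[x,y]\cap[x,w]$, ordered away from $x$, and define the other two legs likewise. Since a leaf has only two sides, each of $[x,y]$, $[y,w]$, $[x,w]$ is the disjoint union of two legs. By (L), of any two legs at least one has a last point.

After renaming, the legs of $x$ and $y$ have last points $x'$ and $y'$. These are adjacent in $[x,y]$, so they form a jump. By symmetry, assume that each is above the other. Since $x'\notin[y,w]$ and $y'\notin[x,w]$, the leaf $w$ is above both.

Choose $w'$ so far along the leg of $w$ that $(w',x')$ and $(w',y')$ are slides or jumps. The leaves $x',y'$ lie on the same side of $w'$. So a single downward closed set $R$, either $\zeta_{w'}^{\min}$ or $\zeta_{w'}^{\max}$, gives both $\zeta_{x'}=R\cap A_{x'}$ and $\zeta_{y'}=R\cap A_{y'}$. With $P=\xi_{x'}$ and $Q=\eta_{y'}$, we have
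$$\xi\prec\eta\iff P\subseteq Q^{\min},\qquad \eta\prec\zeta\iff Q\subseteq R,\qquad \xi\prec\zeta\iff P\subseteq R .$$
If $\xi\prec\eta\prec\zeta$, then $P\subseteq Q^{\min}\subseteq R$, so $\xi\prec\zeta$. The same holds with $\xi$ and $\eta$ exchanged. This excludes both possible cycles.

**Step 5: the order on $G$.** We now have a $G$-invariant total order $\prec$ on pairs. Choose $a\in A_x$ and put $\xi=(x,\{b\in A_x:b\le a\})$.

Suppose $g\xi=\xi$. Then $g$ preserves $x$ and the strip of $a$. After inverting $g$ if necessary, it sends each $R_k$ to $R_{k+j}$ for some fixed $j\ge0$. The leaf $x$ crosses some $R_k$ at a height $u<r$. It then crosses $R_{k+j}$ both at height $u$ and at height $\sigma^j(u)$. By (N), $j=0$, and so $g=1$.

Hence $g<g'\iff g\xi\prec g'\xi$ is a left-invariant total order on $G$. The group is nontrivial, since the $R_k$ are distinct lifts of one rectangle. ∎

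## 5. Proofs of the theorems

*Proof of Theorem B.* Take $\mathcal F$ from Proposition 1. By Proposition 2, it suffices to show that $T\mathcal F$ is trivial whenever $T\mathcal F|_Y$ is.

A nowhere zero section over $Y$ extends over the filling solid torus exactly when its winding number along the meridian, in a trivialisation over that solid torus, is zero. The fibration $Y\to S^1\subset\mathbb C$ has degree $\pm1$ on the meridian. Regard $T\mathcal F$ as a complex line bundle, and multiply the section by a suitable power of this map. The winding number becomes zero. ∎

*Proof of Theorem A.* With the orientation conventions of [BH], the manifold $X_n(K)(\mu_n+q\lambda_n)$ is the open book with monodromy $\varphi=T^{-q}h^n$. Since $K$ is hyperbolic, $\varphi$ is pseudo-Anosov, and $c(\varphi)=nc(h)-q$. Inverting the monodromy changes neither the underlying manifold nor the fibres, so we may assume $c(\varphi)\ge1$.

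Then $\psi=T^{-1}\varphi$ is pseudo-Anosov with $c(\psi)\ge0$. By (V), it moves some arc to the right. Its mapping torus is $X_n(K)$, whose tangent bundle along the fibres is pulled back from $X(K)$. That bundle is trivial because $H^2(X(K);\mathbb Z)=0$. Theorem B now gives (2), and $q=0$ gives the first assertion of (1).

Finally, $c(h)$ is an integer multiple of $1/p$, where $p$ is the number of boundary prongs. Every interior singularity has at least three prongs, so the Euler–Poincaré formula gives $p-2\le 4g-4$. If $c(h)\neq0$, then $|c(h)|\ge 1/(4g-2)$, and so $n|c(h)|\ge1$ for $n\ge2(2g-1)$. ∎
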